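\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact spectral function and pseudogap exponents for Gaussian short range order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-dimensional model of electrons backscattered by a static,
incommensurate, Gaussian order parameter with correlation length $\xi$ is
solved. The continued fraction long used for this model is known not to be
exact. It is replaced by a matrix continued fraction, which is proved to
converge for every momentum, real energy and $\xi$. Scaling laws near the
Fermi point are then proved for large $\xi$. The density of states at the
Fermi energy falls as $\xi^{-2/3}$, an exponent previously known only from
numerical fits. The self energy on the shadow band grows as $\xi^{1/3}$, and
its slope at the Fermi point grows as $\xi^{2/3}\ln\xi$. At large momentum
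the old continued fraction overestimates the low-energy spectral weight by a
factor that diverges as $\xi^{2/3}$.
\end{abstract}
\maketitle

Short range order can destroy quasiparticles well before long range order
sets in. The standard setting for this effect is the fluctuating gap model of
Lee, Rice, and Anderson \cite{lra}. McKenzie and Scarratt \cite{ms} found in
it a pseudogap, a self energy with positive slope at the Fermi energy, and
singular scattering on the shadow band. They also proposed it as a test of
approximation schemes. Their calculations rest on Sadovskii's continued
fraction \cite{sad}, which was then believed to be exact.

Later work has changed this situation.
(1) Tchernyshyov \cite{tch} showed that the continued fraction fails at
fourth order in the potential.
(2) It is exact for a different problem, in which the gap fluctuates in time
rather than in space \cite{tch,sad26,bek}. For that problem Bendjeddou,
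Efremov, and Kiselev \cite{bek} recently showed that the pseudogap in the
spectral function fills in as the cube root of the relaxation rate.
(3) The spatial problem has been solved for $\xi=\infty$ \cite{sad74}, for
white noise \cite{oe,hm,sfg}, and for certain non-Gaussian fields
\cite{phase,toy}.
(4) For the Gaussian field at finite $\xi$ the reliable results are numerical
\cite{review}. For the density of states at the Fermi energy, Bartosch and
Kopietz \cite{bk} fitted $\rho(0)\propto\xi^{-0.6397\pm0.0024}$. Millis and
Monien \cite{mm} estimated $\xi^{-1/2}$ by a WKB argument, but found their
data to be closer to $\xi^{-2/3}$.

Here we solve the spatial Gaussian model itself, in the incommensurate case
studied in Ref.~\cite{ms}. The solution, Eq.~(\ref{exact}), gives the full
energy and momentum dependence for every $\xi$. We then prove the large-$\xi$
scaling laws (\ref{scale1}) and (\ref{scale2}). These fix the exponent of the
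pseudogap and give the anomalies of the self energy a precise asymptotic form.

With the Fermi velocity set to one, the Hamiltonian is
\begin{equation}
H=-i\sigma_3\partial_z+\Delta(z)\sigma_++\Delta(z)^*\sigma_- ,\qquad
\langle\Delta(z)\Delta(z')^*\rangle=\psi^2e^{-|z-z'|/\xi},
\end{equation}
where $\Delta$ is Gaussian and
$\langle\Delta\rangle=\langle\Delta\Delta\rangle=0$. The only dimensionless
parameter is $g=\psi\xi$, the ratio $\xi/\xi_0$ of Ref.~\cite{ms}. In terms of
$\mathsf G=(E-H)^{-1}$, the Green function of right movers is
\begin{equation}
G(k,E)=\int dz\,e^{-ikz}\langle\mathsf G_{11}(z,0)\rangle
=\frac1{E-k-\Sigma(k,E)} .
\end{equation}
Real energies are approached from above. The spectral function is
$A=-{\rm Im}\,G/\pi$. The density of states is
$\rho=-{\rm Im}\langle{\rm tr}\,\mathsf G(0,0)\rangle/\pi$, with free value
$\rho_0=1/\pi$.

The field is a reversible Markov process in $z$. Writing
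$\Delta=X+iY=re^{i\theta}$, its distribution and generator are
\begin{equation}
d\mu=\frac{e^{-r^2/\psi^2}}{\pi\psi^2}\,d^2\Delta,\qquad
L=\frac{\psi^2}{2\xi}\nabla^2-\frac1\xi\,r\partial_r .
\end{equation}
The complex Hermite polynomials $h_{pq}$, $p,q\ge0$, form an orthonormal basis
of $L^2(\mu)$. They satisfy $h_{00}=1$ and
\begin{equation}
\Delta^*h_{pq}=\psi\big(\sqrt{p+1}\,h_{p+1,q}+\sqrt q\,h_{p,q-1}\big),\qquad
\Delta h_{pq}=\psi\big(\sqrt p\,h_{p-1,q}+\sqrt{q+1}\,h_{p,q+1}\big).
\end{equation}
We call $l=p+q$ the level and $m=p-q$ the charge. As operators, $l=-\xi L$ and
$m=i\partial_\theta$. Let $\mathcal H_j$ be the subspace $m\ge j$. We write
$\tilde u(\Delta)=u(\Delta^*)$ and
$[u,v]=\int\tilde u\,v\,d\mu=\sum u_{pq}v_{pq}$.

The exact solution involves three matrices,
\begin{align}
K&=2E+\frac{il}{m\xi}-\Delta^*-\Delta &&\text{projected on }\mathcal H_1,\\
M_j&=(2n+1)E+\frac{il}{\xi}-n\Delta^*-\Delta n,\quad n=m-j,
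&&\text{on }\mathcal H_j,\quad j=0,1 .
\end{align}
Put $F_1=K^{-1}\Delta^*=\psi K^{-1}h_{10}$ and $F_0=1+F_1$.
\emph{For every finite $\xi$, every real $k$ and ${\rm Im}\,E\ge0$,}
\begin{equation}
G(k,E)=[F_0,(M_0-k)^{-1}F_0]+[F_1,(M_1+k)^{-1}F_1],\qquad
\frac{\rho(E)}{\rho_0}=1+2\,{\rm Re}\,[F_1,F_1].
\label{exact}
\end{equation}
\emph{Truncating all matrices at level $l$ makes an error $O(e^{-\sigma\sqrt
l/2})$, with $\sigma=\sigma(g)>0$, locally uniformly in $k$ and $E$.} The
matrices are block tridiagonal in the level, with blocks of size at most
$1+l/2$, so their inverses are given by matrix continued fractions. To order
$\psi^2$, Eq.~(\ref{exact}) gives the Born result $\Sigma=\psi^2/(E+k+i/\xi)$.

The derivation combines Berezinskii's expansion in powers of a reflection
amplitude \cite{ber,sfg} with the Hermite representation of Markovian noise
\cite{kubo,risken,sad26,bek}. Take $\eta={\rm Im}\,E>0$. Let $\Psi$ be the
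solution of $H\Psi=E\Psi$ that is square integrable at $+\infty$, and put
$a=\Psi_2/\Psi_1$. Let $b$ be the ratio of the first to the second component of
the solution that is square integrable at $-\infty$. Then
\begin{equation}
a'=-2iEa+i\Delta^*+i\Delta a^2,\qquad \Psi_1'=i(E-\Delta a)\Psi_1 .
\label{ricc}
\end{equation}
Matching the two solutions to the jump $-i\sigma_3$ of $\mathsf G$ gives, for
$z>0$, the familiar expressions \cite{ar,bk}
\begin{equation}
\mathsf G_{11}(z,0)=\frac{-i\,\Psi_1(z)/\Psi_1(0)}{1-a(0)b(0)},\qquad
\mathsf G_{11}(0,z)=b(0)a(z)\,\mathsf G_{11}(z,0),\qquad
{\rm tr}\,\mathsf G(0,0)=-i\,\frac{1+ab}{1-ab}.
\label{green}
\end{equation}
Normalize $\Psi_1(0)=1$. The identity
$(|\Psi_1|^2-|\Psi_2|^2)'=-2\eta|\Psi|^2$ implies
\[
1-|a(0)|^2=2\eta\int_0^\infty|\Psi|^2dz,\qquad
|\Psi_1(z)|^2\le\frac{e^{-2\eta z}}{1-|a(z)|^2}.
\]
Together with (\ref{ricc}), the first relation gives
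$(1-|a(0)|^2)^{-1}\le C(1+\max_{[0,1]}|\Delta|)$, which has finite moments of
all orders. The same holds for $b$. We may therefore expand (\ref{green}) in
powers of $ab$ and average term by term. With $k_j=(-1)^jk$,
\begin{equation}
G=\sum_{j=0,1}\sum_{n\ge0}\langle b^{n+j}a^nI_j\rangle,\qquad
I_j(z)=-i\int_z^\infty dy\,e^{-ik_j(y-z)}\,a(y)^j\,\frac{\Psi_1(y)}{\Psi_1(z)} .
\label{sum}
\end{equation}
Note that $I_j'=ia^j-i(E-k_j-\Delta a)I_j$.

Suppose that a stationary process $\Theta(z)$ depends only on the field to the
right of $z$. Let $u=\langle\Theta(0)|\Delta\rangle$ be its mean given
$\Delta(0)=\Delta$. The Markov property gives
$\langle\Theta(z)|\Delta\rangle=e^{zL}u$ for $z\ge0$, and hence
$Lu=\langle\Theta'(0)|\Delta\rangle$. We apply this to
$f_n=\langle a^n|\Delta\rangle$ and $u_n=\langle a^nI_j|\Delta\rangle$:
\begin{align}
(2E-iL/n)f_n-\Delta^*f_{n-1}-\Delta f_{n+1}&=0\qquad(n\ge1,\ f_0=1),\\
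\big((2n+1)E-k_j-iL\big)u_n-n\Delta^*u_{n-1}-(n+1)\Delta u_{n+1}&=f_{n+j}.
\end{align}
A global rotation of the phase of $\Delta$ shows that $f_n$ has charge $n$ and
$u_n$ has charge $n+j$. By the moment bounds, $F_j=\sum_{n\ge j}f_n$ and
$u=\sum u_n$ lie in $L^2(\mu)$. The two recursions then read $KF_1=\Delta^*$
and $(M_j-k_j)u=F_j$. Given $\Delta(0)$, the two half lines are independent.
The symmetry $\Delta(z)\to\Delta(-z)^*$ exchanges $a$ and $b$, so
$\langle b^n|\Delta\rangle=\tilde f_n$. Inserting these facts in (\ref{green})
and (\ref{sum}) gives (\ref{exact}), provided the linear systems have unique
solutions.

Uniqueness, convergence and the passage to real $E$ all follow from an estimate
of Combes--Thomas type \cite{ct}. Let $T$ be $K$, or $M_1+k$, or $M_0-k$ with
the state $h_{00}$ deleted. For ${\rm Im}\,E\ge-1/(6\xi)$ the matrix
$(T-T^\dagger)/2i$ is diagonal and at least $\Gamma_l$ on level $l\ge1$. Here
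$\Gamma_l=1/(2\xi)$ for $K$ and $\Gamma_l=l/(2\xi)$ otherwise. The block
joining levels $l$ and $l+1$ has norm at most
$Cg\,(l\,\Gamma_l\Gamma_{l+1})^{1/2}$. Conjugate $T$ by $e^{s\sqrt l}$ with
$|s|\le\sigma$. This multiplies each such block by $1+O(\sigma/\sqrt l)$, so
for small $\sigma$ the imaginary part remains at least $\Gamma_l/2$. Thus
\begin{equation}
\|e^{s\sqrt l}u\|\le4\xi\,\|e^{s\sqrt l}Tu\|
\label{CT}
\end{equation}
for finitely supported $u$, and likewise for every truncation of $T$.

With $s=-\sigma$, (\ref{CT}) extends to all $u\in L^2(\mu)$ and proves
uniqueness. With $s=\sigma$, it bounds the truncated solutions in the weighted
norm, first for $K$ and then for $M_j$. A solution truncated at level $l$
therefore leaves a residual $O(l^{3/2}e^{-\sigma\sqrt l})$ in any larger
system. Taking $s=0$ now proves convergence at the stated rate. Restoring
$h_{00}$ requires only division by the Schur complement $E-k-\psi^2v_{10}$,
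where $v=T^{-1}h_{10}$. Its imaginary part is at least
${\rm Im}\,E+\psi^2\|v\|^2/(2\xi)$, which is positive for ${\rm Im}\,E\ge0$.
This proves (\ref{exact}). It also shows that $G$ and $[F_1,F_1]$ continue
analytically across the real axis.

For real $E$ the solution can be written as a pair of differential equations in
the plane. Define
\begin{gather}
\Omega=2(E-X),\qquad J=\Omega\,\partial_\theta+Y,\qquad c=i(E-\Delta),\nonumber\\
\mathcal F=L-\partial_\theta\,\Omega=L-J-Y,\qquad
\mathcal M=\mathcal F+c=L-J+i(E-X).
\end{gather}
The operator $J$ is antisymmetric for any radial measure. Substituting
$m=i\partial_\theta$ shows that $iM_0=\mathcal M$ on $\mathcal H_0$, while
$iM_1$ is the complex conjugate of $\mathcal M$ on $\mathcal H_1$. Put
$P=F_0+F_1^*$ and $Q=i(M_0-k)^{-1}F_0+\big(i(M_1+k)^{-1}F_1\big)^*$. Since
$[\,,\,]$ pairs only equal charges,
\begin{equation}
\mathcal FP=0,\qquad(ik-\mathcal M)Q=P,\qquad
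\frac\rho{\rho_0}=[P,P],\qquad\pi A={\rm Re}\,[P,Q].
\label{plane}
\end{equation}
The mean of $P$ on every circle is one. Also $P\ge0$, because it is the limit
of $\langle(1-|a|^2)/|1-a|^2\,|\Delta\rangle$ as $\eta\to0$. By the Harnack
inequality $P>0$. Thus $\rho(E)$ is positive and analytic for every finite
$\xi$, and in particular it has no zero or singularity at $E=0$.

We now turn to large correlation lengths. The relevant energy and small
parameter are
\begin{equation}
\epsilon=(\psi^2/\xi)^{1/3}=\psi g^{-1/3},\qquad\lambda=g^{-2/3}.
\end{equation}
The field changes by about $\epsilon$ over a distance $1/\epsilon$. The
analogous scale in the time-dependent problem was identified in
Ref.~\cite{bek}. In units $\epsilon=1$ we have
$L=\frac12\nabla^2-\lambda r\partial_r$ and
$d\mu=(\lambda/\pi)e^{-\lambda r^2}d^2\Delta$.
\emph{For any fixed $W$, uniformly for real $|k|,|E|\le W$ as $\lambda\to0$,}
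\begin{gather}
\rho(E)/\rho_0=\lambda\,\Phi(E)+O(\lambda^2),\qquad
A(k,E)=\lambda\,\mathcal A(k,E)+O(\lambda^2),\label{scale1}\\
G(k,E)=\lambda\big[(E+k)\ln\lambda+\mathcal G(k,E)+o(1)\big],\qquad
{\rm Im}\,\mathcal G=-\pi\mathcal A .\label{scale2}
\end{gather}
\emph{The functions $\Phi$ and $\mathcal A$ are strictly positive. The
relations (\ref{scale1}) extend to asymptotic series in integer powers of
$\lambda$, and all three relations may be differentiated in $E$.} The scaling
functions contain no parameters:
\begin{equation}
\Phi=\frac1\pi\int\tilde P_0P_0\,d^2\Delta,\qquad
\mathcal A=\frac1{\pi^2}\,{\rm Re}\int\tilde P_0Q_0\,d^2\Delta,\qquad
\nabla^2P_0=4\,\partial_\theta\big((E-r\cos\theta)P_0\big).
\label{univ}
\end{equation}
Here $P_0$ is the unique solution of polynomial growth with mean one on every
circle. The function $Q_0$ is the unique solution of
$(ik-\mathcal M)Q_0=P_0$ at $\lambda=0$ for which $e^{\delta Y}Q_0$ is square
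integrable for small $\delta>0$.

The factor $\lambda$ comes from $d\mu$. The difficulty is to show that the
remaining integrals have finite, nonzero limits, although the Gaussian cutoff
disappears as $\lambda\to0$. We do this in four steps.

Call a family of functions on the plane \emph{tempered} if each derivative is
bounded by a polynomial in $r$, uniformly in the parameters. Call it
\emph{confined} if, after multiplication by $e^{\delta Y}$, each derivative
decays uniformly faster than any power. We use the interior elliptic estimate
\cite{gt} in the following form. For the equations below, any derivative of a
solution at a point is bounded by a power of $1+r$ times the sum of two
quantities on the surrounding unit disc: the $L^1$ norm of the solution and a
$C^N$ norm of the source. This follows by rescaling a disc of radius
$(1+r)^{-2}$ to unit size, after which all coefficients are bounded. Since
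$P\ge0$ has mean one on circles, $P$ is tempered for $\lambda\le1$, $|E|\le W$.

(i) We first show that $P$ depends smoothly on $\lambda$ and $E$, up to
$\lambda=0$. Suppose that $D$ is real and tempered, has mean zero on every
circle, and satisfies $\mathcal FD=s$. Let $w=\min\{1,(R/r)^\nu\}$, with
$\nu\ge1$ large enough for the integrals below to converge. We claim that there
is $R=R(\nu,W)$ such that
\begin{equation}
\|wD/r\|\le C\,\|rws\|\qquad\text{for }0\le\lambda\le1/(8R^2).
\label{poly}
\end{equation}
From here on, norms refer to the flat measure, $d^2\Delta$ or $r\,dr$. Write
$D=\sum d_n(r)e^{-in\theta}$ with $d_0=0$. For $n\ge1$,
\begin{equation}
\tfrac12\Big(d_n''+\frac{d_n'}r-\frac{n^2}{r^2}d_n\Big)-\lambda rd_n'
+in\big(2Ed_n-r\,d_{n-1}-r\,d_{n+1}\big)=s_n .
\label{modes}
\end{equation}
Let $\chi(r)$ rise linearly from $0$ at $R/2$ to $1$ at $R$ and be constant
elsewhere. Define
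\[
x_n=wd_n,\quad\alpha_n=\|\chi x_n/r\|,\quad
\mathcal D=\sum_{n\ge1}\Big(\frac{\|x_n'\|^2}n+n\|x_n/r\|^2\Big),\quad
\mathcal S^2=\sum_{n\ge1}\|rws_n\|^2 .
\]
Multiply (\ref{modes}) by $-2w^2d_n^*/n$, integrate, sum over $n$ and take the
real part. The terms containing $in$ cancel. The drift contributes
$-(2\lambda/n)\int(1+rw'/w)|x_n|^2r\,dr$, whose part from $r>R$ is nonnegative.
Hence
\begin{equation}
\mathcal D\le\nu^2\sum_{n\ge1}\frac{\alpha_n^2}n+2\lambda R^2\mathcal D
+2\mathcal S\sqrt{\mathcal D}.
\label{diss}
\end{equation}

To control the first term, put $y_n=x_{n-1}+x_{n+1}$. Multiply (\ref{modes}) by
$w\chi^2y_n^*/(nr^3)$ and integrate, using one integration by parts in the
Laplacian. The terms with $d_{n\pm1}$ give $-i\|\chi y_n/r\|^2$. For the other
terms we use $\|x_n'\|^2\le n\mathcal D$ and $\|x_n/r\|^2\le\mathcal D/n$. The
Laplacian gives at most $C\mathcal D/R^3$. The terms with $\lambda$ and $E$
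give at most $C\mathcal D/R$, and the source at most
$C\mathcal S\sqrt{\mathcal D}/R^3$. The constant depends only on $\nu$ and $W$.
Therefore
\[
\alpha_n\le\alpha_{n+2}+\|\chi y_{n+1}/r\|
\le\alpha_{n+2}+CR^{-1/2}(\mathcal D+\mathcal S^2)^{1/2}.
\]
Iterate this $\lceil R^{1/4}\rceil$ times and use
$\alpha_n^2\le\mathcal D/n$ at the last index. The result is
$\sup_n\alpha_n\le CR^{-1/8}(\mathcal D+\mathcal S^2)^{1/2}$. It follows that
\[
\sum_n\frac{\alpha_n^2}n\le\big(\sup_n\alpha_n\big)\sqrt{\mathcal D}\,\sum_nn^{-3/2}
\le CR^{-1/8}(\mathcal D+\mathcal S^2).
\]
Choose $R$ so that the first term of (\ref{diss}) is at most
$(\mathcal D+\mathcal S^2)/4$. Then $\mathcal D\le17\mathcal S^2$, which proves
(\ref{poly}).

A difference quotient of $P$ in $(\lambda,E)$, of any positive order, has mean
zero on circles. Since $\mathcal F$ is affine in these parameters, the quotient
solves $\mathcal FD=s$, where $s$ is obtained by applying $r\partial_r$ and
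$\partial_\theta$ to quotients of lower order. We now use induction,
(\ref{poly}) and the elliptic estimate. For each $N$ there is $\lambda_N>0$ such
that all quotients of order at most $N+1$ are tempered for
$\lambda\le\lambda_N$. In particular $P$ converges to a solution $P_0$ of
(\ref{univ}). It is unique by (\ref{poly}) with $\lambda=s=0$, and positive by
the Harnack inequality.

(ii) Next we show that the integrals in (\ref{plane}) converge uniformly in
$\lambda$. Put $\hat P=e^{-\lambda r^2/2}P$ and $\hat Q=e^{-\lambda r^2/2}Q$.
This replaces $L$ by $\hat L=\frac12\nabla^2-\frac12\lambda^2r^2+\lambda$. For
a real weight $\varphi$ and $u=e^\varphi U$, integration by parts gives an
identity of Agmon type \cite{agmon},
\begin{equation}
{\rm Re}\int e^{2\varphi}U^*(J-\hat L)U
=\int\Big\{\tfrac12|\nabla u|^2+\big(\tfrac12\lambda^2r^2-\lambda
-\tfrac12|\nabla\varphi|^2-\Omega\,\partial_\theta\varphi\big)|u|^2\Big\}.
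\label{agmon}
\end{equation}
For arbitrary $\nu\ge0$ and $R$ we take
\[
\varphi=\delta Y+\tfrac\nu2\ln(1+\nu^2/\delta^2+r^2)-2\delta\max\{r-R,0\}.
\]
The last term makes the integrals converge for polynomially bounded $U$, and is
removed at the end by letting $R\to\infty$. We have $|\nabla\varphi|\le4\delta$.
The essential point is that the angular drift produces a harmonic potential,
\[
-\Omega\,\partial_\theta\varphi=2\delta(X-E/2)^2-\delta E^2/2 .
\]
Half of this potential, combined with $\frac12|\nabla u|^2$, has zero-point
energy $\sqrt{\delta/2}$. Fix $\delta$ and restrict $\lambda$ so that
$\sqrt{\delta/2}-\delta W^2/2-8\delta^2-\lambda\ge\gamma\equiv\sqrt\delta/2$.
Then
\begin{equation}
{\rm Re}\int e^{2\varphi}U^*(J-\hat L)U\ge
\int\big(\gamma+\delta(X-E/2)^2\big)|u|^2 .
\label{gap}
\end{equation}

Suppose first that $(J-\hat L+Y)U=S$, with $U$ tempered and $S$ confined. Then
\[
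\gamma\|u\|^2\le\|u\|\,\|e^\varphi S\|
+\int_{Y<-\delta(X-E/2)^2}|Y|\,e^{2\varphi}|U|^2 .
\]
In the region of the last integral $r\le C(1+|Y|)$ and $Y<0$. Hence
$e^{\varphi}$ decays exponentially there, and the integral is uniformly
bounded. Since $\nu$ is arbitrary, the elliptic estimate shows that $U$ is
confined. This applies to $\hat P$, with $S=0$. By step (i) and induction it
also applies to the difference quotients of $\hat P$.

Suppose instead that $\big(J-\hat L+i(k-E+X)\big)U=S$. Then (\ref{gap}) gives
\begin{equation}
\gamma\,\|e^\varphi U\|\le\|e^\varphi S\|\qquad\text{for every real }k .
\label{res}
\end{equation}
For each $\lambda>0$ the function $\hat Q$ is square integrable, and hence
polynomially bounded with all its derivatives. It solves this equation with
$S=\hat P$. Thus $\hat Q$ is confined for $|k|\le W$. By induction so are its
difference quotients in $(\lambda,k,E)$.

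Now
\[
\frac{\rho}{\lambda\rho_0}=\frac1\pi\int\hat P(\Delta^*)\hat P(\Delta)\,d^2\Delta,
\qquad
\frac A\lambda=\frac1{\pi^2}\,{\rm Re}\int\hat P(\Delta^*)\hat Q(\Delta)\,d^2\Delta .
\]
Complex conjugation reverses $Y$, so the exponential weights of the two factors
cancel. The integrands and their difference quotients up to order $N+1$ decay
uniformly faster than any power. Both integrals are therefore $C^N$ in
$(\lambda,k,E)$ up to $\lambda=0$. As $N$ is arbitrary, this proves
(\ref{scale1}), (\ref{univ}) and the existence of the asymptotic series.
Uniqueness of $Q_0$ follows from (\ref{gap}) with $\varphi=\delta Y$, after
inserting a smooth radial cutoff at radius $R$. The cutoff adds an error
$O(1/R)\|e^{\delta Y}U\|^2$.

(iii) We now prove positivity. That of $\Phi$ follows from $P_0>0$. For
$\mathcal A$ we use an identity valid for any smooth function $\zeta$ for which
boundary terms vanish. Since $\mathcal FP=0$,
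\[
2\,{\rm Re}\,\zeta^*\mathcal F(\zeta P)=\mathcal F(|\zeta|^2P)-P|\nabla\zeta|^2 .
\]
Reflection of $\mathcal FP=0$ gives $(L+J+Y)\tilde P=0$. The transpose of
$\mathcal F$ with respect to $\mu$ therefore maps $\tilde P$ to $-2Y\tilde P$.
Multiply the last display by $\tilde P$ and integrate. The resulting term in $Y$
is cancelled by ${\rm Re}\,c=Y$, leaving
\begin{equation}
-{\rm Re}\int\zeta^*\tilde P\,\mathcal M(\zeta P)\,d\mu
=\tfrac12\int|\nabla\zeta|^2P\tilde P\,d\mu .
\label{square}
\end{equation}
At $\lambda=0$ the same holds with $d^2\Delta$ in place of $d\mu$.

Let $Q_R$ solve $(ik-\mathcal M)Q_R=P_0$ at $\lambda=0$ in the disc $r<R$, with
zero boundary values. It exists by the Lax--Milgram theorem, because the real
part of the quadratic form is $\frac12\|\nabla Q_R\|^2$. By (\ref{res}),
$e^{\delta Y}Q_R$ is bounded in $L^2$. Uniqueness and the elliptic estimate then
give $Q_R\to Q_0$, weakly in this weighted space and locally with all
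derivatives. Taking $\zeta=Q_R/P_0$ in (\ref{square}) and using Fatou's lemma,
\[
\pi^2\mathcal A\ge\tfrac12\int|\nabla(Q_0/P_0)|^2P_0\tilde P_0\,d^2\Delta .
\]
If $Q_0/P_0$ were a constant, it would satisfy $(ik-c)Q_0/P_0=1$. This is
impossible because $c$ is not constant. Hence $\mathcal A>0$.

(iv) It remains to find the real part of $G$. We begin with $E=i\eta$,
$1\le\eta\le2$, and condition on $\Delta(0)=\Delta$. Let $H_0$ have the constant
gap $\Delta$, let $\mathsf G_0$ be its resolvent, and put $V=H-H_0$ and
$\kappa=(\eta^2+r^2)^{1/2}$. Then
\begin{equation}
\|\mathsf G_0(z,y)\|\le2e^{-\kappa|z-y|},\qquad
\|e^{-s|z|}\,\mathsf G\,e^{s|z|}\|\le2\quad(0\le s\le\tfrac12).
\label{bounds}
\end{equation}
The first bound follows from
$\mathsf G_0(z,y)=-(i\eta+H_0)e^{-\kappa|z-y|}/2\kappa$. The second holds
because the conjugation changes $H$ by a matrix of norm $s$.

For $\pm z\ge0$ the conditioned field is
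$\Delta e^{-\lambda|z|}+\int_0^{|z|}e^{-\lambda(|z|-y)}d\beta_\pm(y)$. Here
$\beta_\pm$ are planar Brownian motions, which we take to be the same for all
$\lambda$. Integration by parts gives
\[
\|V(z)\|\le\lambda r|z|+2\max_{y\le|z|}|\beta_\pm(y)|\le Z\,(|z|^{1/3}+|z|),
\qquad Z=\lambda r+Z_0,
\]
where $Z_0$ depends only on $\beta_\pm$ and has all moments.

Let $\phi$ and $\phi^0$ be the results of applying $\mathsf G$ and
$\mathsf G_0$ to the spinor $e^{ikz}(1,0)$. Then
$G(k,E)=\langle\phi_1(0)\rangle$ and
$\phi^0=e^{ikz}(E+k,\Delta^*)/(E^2-k^2-r^2)=O(1/\kappa)$. The resolvent identity
gives
\[
\phi-\phi^0=\mathsf G_0V\phi^0+(\mathsf G_0V)^2\phi^0
+(\mathsf G_0V)^2\,\mathsf GV\phi^0 .
\]
Rescale lengths by $\kappa$. At $z=0$ the first two terms are then seen to be
$O(Z\kappa^{-7/3})$ and $O(Z^2\kappa^{-11/3})$. The kernel
$(\mathsf G_0V)^2(0,y)$ is $O(Z^2\kappa^{-5/3}e^{-3\kappa|y|/4})$, so by
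(\ref{bounds}) the third term is $O(Z^3\kappa^{-8/3})$. Thus, for
$\lambda\le1$,
\[
e^{-\lambda r^2}|\phi_1(0)-\phi_1^0(0)|\le C(1+Z_0)^3\kappa^{-7/3},
\]
and the mean of the right side is integrable over the plane.

For fixed $\Delta$ and $\beta_\pm$ the field converges locally uniformly as
$\lambda\to0$, with a common polynomial bound. By (\ref{bounds}) and the
resolvent identity, $\phi(0)$ converges as well. Dominated convergence shows
that $\lambda^{-1}\langle\phi_1(0)-\phi_1^0(0)\rangle$ has a limit. The term
with constant gap is
\[
\lambda^{-1}\langle\phi_1^0(0)\rangle
=-(E+k)\int_0^\infty\frac{e^{-\lambda t}\,dt}{t+k^2+\eta^2}
=(E+k)\big[\ln\lambda+\ln(k^2+\eta^2)+{\rm const}+o(1)\big].
\]
This proves (\ref{scale2}) on the segment $E\in i[1,2]$.

To reach real energies we use the spectral representation
$G=\int A(k,E')\,dE'/(E-E')$, in which $A\ge0$. The logarithm cancels in
$\frac12{\rm Im}\,G(k,2i)-{\rm Im}\,G(k,i)$. Hence
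$\lambda^{-1}\int A\,dE'/[(1+E'^2)(4+E'^2)]$ is bounded. Split
$A=\chi A+(1-\chi)A$, where now $\chi(E')$ is a smooth cutoff equal to one for
$|E'|\le W+1$. By step (ii), the contribution of $\chi A/\lambda$ converges with
all derivatives up to the real axis. The other contribution, minus
$(E+k)\ln\lambda$, is analytic away from the cuts $|E'|\ge W+1$. Its third
derivative is locally bounded there by the integral just obtained, and it
converges on $i[1,2]$. It is therefore locally bounded, and Vitali's theorem
gives convergence with all derivatives. The argument also applies when $k$ runs
through a convergent sequence as $\lambda\to0$, so the convergence is uniform in
$k$. This completes the proof of (\ref{scale1}) and (\ref{scale2}).

We can now read off the physical results, restoring the units. The bottom of the
pseudogap is
\begin{equation}
\frac{\rho(0)}{\rho_0}=\Phi(0)\,g^{-2/3}\big[1+O(g^{-2/3})\big],\qquad
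-\frac{d\ln\rho(0)}{d\ln g}=\frac23+O(g^{-2/3}).
\label{floor}
\end{equation}
This establishes the exponent suggested by the data of Ref.~\cite{mm}. The value
$0.64$ of Ref.~\cite{bk} can only be an effective exponent. The factor
$g^{-2/3}=\epsilon^2/\psi^2$ is the fraction of the chain on which the local gap
is below $\epsilon$.

For the self energy, put $B=\pi\mathcal A(0,0)>0$ and $\Lambda=\frac23\ln g$.
Complex conjugation of $H$, combined with $\Delta\to-\Delta^*$, gives
$G(k,E)^*=-G(-k,-E)$ for real $E$. Thus $G(0,0)$ is imaginary and
$\partial_EG(0,0)$ is real. Equations (\ref{scale1}) and (\ref{scale2}) then
give
\begin{equation}
\Sigma(0,0)=-\frac{i\psi}B\,g^{1/3}\big[1+O(g^{-2/3})\big],\qquad
\partial_E\Sigma(0,0)=\frac{g^{2/3}}{B^2}\big[\Lambda+O(1)\big].
\label{sigma}
\end{equation}
The power $1/3$ coincides with that of the time-dependent problem \cite{bek}.
For $k$ and $E$ of order $\epsilon/\Lambda$,
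\begin{equation}
\Sigma(k,E)=\frac{\psi^2/\Lambda}{E+k+iB\epsilon/\Lambda}\,\big[1+o(1)\big],
\label{pole}
\end{equation}
and this relation may be differentiated in $E$. Hence for large $g$ the slope of
${\rm Re}\,\Sigma(0,E)$ at $E=0$ is positive. The even function
$|{\rm Im}\,\Sigma(0,E)|$ has a strict local maximum there, with half width
$B\epsilon/\Lambda$. Both anomalies reported in Ref.~\cite{ms} are thus true
properties of the model.

On the shadow band, $E=-k$, the logarithm in (\ref{scale2}) is absent. At fixed
$k/\epsilon$ and $E/\epsilon$, with the scaling functions evaluated at these
ratios, the leading behavior is
\begin{equation}
|{\rm Im}\,\Sigma(k,E)|\simeq\pi\mathcal A\,\psi g^{1/3}\times
\begin{cases}
|\mathcal G|^{-2}, & E=-k,\\[2pt]
\epsilon^2/[(E+k)\Lambda]^2, & E\ne-k .
\end{cases}
\label{shadow}
\end{equation}
The scattering rate on the shadow band therefore exceeds that on the main band,
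$E=k\ne0$, by a factor of order $\ln^2g$.

The solution also allows approximations to be tested. The Born approximation
gives $\Sigma(0,0)=-i\psi g$ and $\partial_E\Sigma(0,0)=g^2$, so both of its
exponents are wrong by a factor of three. To test Sadovskii's fraction we derive
the tail of the spectral function. In units $\epsilon=1$,
\[
Q=\sum_{j=0}^4\frac{\mathcal M^jP}{(ik)^{j+1}}+\frac{Q_5}{(ik)^5},\qquad
(ik-\mathcal M)Q_5=\mathcal M^5P .
\]
By step (ii) and (\ref{res}), the moments $t_j=[P,\mathcal M^jP]$ and
$[P,Q_5]$ are $O(\lambda)$, uniformly in $k$. We have $\mathcal MP=cP$, and the
transpose of $\mathcal M$ maps $\tilde P$ to $-c^*\tilde P$. With
$d\omega=P\tilde P\,d\mu$, it follows that
\[
t_0=\frac{\rho}{\rho_0},\qquad t_1=\int c\,d\omega=-t_1^*,\qquad
t_2=-\int|c|^2d\omega,\qquad t_3=-\int c^*\tilde P\,\mathcal M(cP)\,d\mu .
\]
The first three moments do not contribute to ${\rm Re}\,[P,Q]$. Since
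$|\nabla c|^2=2$, Eq.~(\ref{square}) with $\zeta=c$ gives
${\rm Re}\,t_3=t_0$. In physical units,
\begin{equation}
A(k,E)=\frac{\psi^2\rho(E)}{\xi k^4}\big[1+O(\epsilon/|k|)\big],
\label{tail}
\end{equation}
uniformly for $|E|\le W\epsilon$, $|k|\ge\epsilon$ and all sufficiently large
$g$.

Sadovskii's fraction has denominators $E-(-1)^lk+il/\xi$. Their imaginary parts
bound every tail of the fraction uniformly in $k$. As $|k|\to\infty$ it
therefore gives $\Sigma_S=\psi^2/[E+k+i/\xi+O(1/k)]$, and so
$A_S\simeq\psi^2\rho_0/(\xi k^4)$. The free density of states appears where the
true one should. Consequently
\begin{equation}
\lim_{|k|\to\infty}\frac{A_S(k,0)}{A(k,0)}=\frac{\rho_0}{\rho(0)}
\simeq\frac{g^{2/3}}{\Phi(0)} .
\end{equation}
The relative error thus grows without bound as the correlation length increases,
even though the fraction is exact at $\xi=\infty$.

To conclude, the incommensurate Gaussian fluctuating gap model has an exact,
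convergent solution for all correlation lengths. Its main consequences for large
$\xi$ are as follows.
(a) The physics near the Fermi point is governed by the energy
$(\psi^2/\xi)^{1/3}$, and the residual density of states falls as $\xi^{-2/3}$.
(b) The scattering rate at the Fermi point grows as $\xi^{1/3}$, and the positive
slope of the self energy grows as $\xi^{2/3}\ln\xi$.
(c) Near the Fermi point, scattering on the shadow band is stronger than on the
main band by a factor of order $\ln^2\xi$.
(d) The $k^{-4}$ tail of the spectral function measures the true density of
states, which the scalar continued fraction misses.
The amplitudes $\Phi(0)$ and $B$ are positive numbers defined by
(\ref{univ}); we have not evaluated them. The commensurate case, which has a
Dyson singularity \cite{oe,bk}, is not covered by these results.

\end{document}
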